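\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Sy}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\Ce}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\M}{\mathsf M}
\newcommand{\A}{\mathcal A}
\newcommand{\Rd}{\R^{d\times d}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\medskip\noindent{\it #1}.}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}
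\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Quasistatic Eulerian hypoplasticity without higher gradients}

\bigskip\bigskip

{\small
\noindent{\bf Abstract}.
The Eulerian rate formulation of quasistatic large-strain plasticity and creep,
with Kelvin--Voigt viscosity and no hardening, is analyzed for simple materials:
there is no hyperstress, no gradient of the plastic rate, and no stress
diffusion. Global weak solutions satisfying the energy equality are constructed
for large data of finite energy. For linear creep, Norton creep and Perzyna
viscoplasticity, the stored energy may be any coercive frame-indifferent function
with locally Lipschitz derivative; neither convexity nor an upper growth bound is
needed. For a class of isotropic energies containing the neo-Hookean and
Mooney--Rivlin ones, rate-independent von Mises and Tresca plasticity are covered,
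too. For Hencky's shear energy, the inelastic mechanism may be absent altogether.
The proof shows that the Young measure of the elastic strain remains a Dirac mass.

\medskip
\noindent{\it AMS Subject Classification:} 35Q49, 35Q74, 74C15, 74C20, 74D10.
}

\section{Introduction}

In the Eulerian description of large-strain inelasticity, the multiplicative
decomposition reduces to a transport equation for the elastic strain, coupled with
the momentum balance and a flow rule. The stress depends nonlinearly and
nonmonotonically on this strain, while transport has no smoothing effect. The
central analytical question is thus where strong compactness of the strain
comes from.

Roub\'\i\v cek \cite[Prop.~4.3]{Rou} obtained it, in the quasistatic case, from two
additional terms in the dissipation potential,
\begin{equation}\label{grad}
\frac\nu p|\nabla e(v)|^p+\frac\mu q|\nabla L|^q
\qquad\text{with }\ \nu,\mu>0\ \text{ and }\ p,q>d.
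\end{equation}
Here $v$ is the velocity and $L$ the plastic distortion rate. His initial strain
belongs to $W^{1,r}$ with $r>d$, and the stored energy blows up at least as
$(\det F)^{-\varkappa}$ with $\varkappa>rd/(r-d)$. The extensions to inertia and heat
transfer retain higher gradients \cite{Rou2,RT}, as do the Lagrangian theories
\cite{MaM,MRS,MR}. For a related Eulerian model with small elastic strains, Eiter
\cite{Eit} obtains weak solutions with stress diffusion, and energy-variational
solutions without it.

We prove global existence of weak solutions for $\nu=\mu=0$. The initial strain
needs no differentiability, and $\varkappa=2$ suffices. Theorem~\ref{main} covers
in particular:
\begin{itemize}
\item[---] Jeffreys' rheology, Norton (Glen) creep and Perzyna viscoplasticity,
with an \emph{arbitrary} coercive frame-indifferent stored energy of class
$C^{1,1}_{\rm loc}$, possibly anisotropic or multi-well;
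\item[---] \emph{rate-independent} perfect plasticity, for isotropic energies that
are strongly convex along plastic shears;
\item[---] pure \emph{Kelvin--Voigt} viscoelasticity with frame-indifferent
viscosity, for energies of Hencky-type growth in shear.
\end{itemize}
The price is that the ordinary viscosity must be nondegenerate and the stored
energy coercive. Remark~\ref{open} lists what is not proved.

The closest results without regularization concern incompressible Giesekus fluids.
Following an idea of Masmoudi \cite{Mas}, existence was proved by Bul\'\i\v cek,
Los, Lu and M\'alek \cite{BLLM,BLM}, and recently with heat conduction in
\cite{BLW}. These papers include inertia. They propagate the defect
$\overline{|F|^2}-|\overline F|^2$, using the neo-Hookean form of the stress, and
in \cite{BLM,BLW} a div-curl lemma in the biting sense. Bresch and Burtea \cite{BB}
used an energy defect for the compressible Stokes system; see \cite{BJ} for
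nonmonotone pressures. From these works we take the principle of combining the
transport of a defect with a localized test of the momentum equation, within the
theory of DiPerna and Lions \cite{DL}.

What is new is the defect itself. It consists of a weighted variance of the
\emph{moderate} strains and of the energy stored in the \emph{large} strains, so it
requires no convexity. The large pressures, which plastic flow does not relax, are
controlled by a pointwise Ne\v cas inequality for Young measures. For nonsmooth
flow rules we use an adapted metric with an exponential weight, a device known from
the work of Lions and Sznitman on oblique reflection \cite{LS}.

Section~\ref{model} presents the model and its energetics, Section~\ref{tools}
contains two auxiliary lemmas, and Section~\ref{anal} the existence theorem with
its proof. We use the following notation.

\begin{center}\small
\begin{tabular}{ll}
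\hline
$v$ velocity, $e(v)=\sym\nabla v$ & $\varphi$ stored energy per actual volume\\
$F$ elastic strain, $\sigma=1/\det F$ & $W=\varphi/\sigma$ stored energy per referential volume\\
$P$ plastic distortion, $L$ its rate & $\xi,\ \zeta$ viscous and plastic dissipation potentials\\
$\varrho,\ r$ actual and referential density & $\T,\ \M$ elastic Cauchy stress, deviatoric Mandel stress\\
$g,\ f$ gravity and traction & $\dot z=\partial_tz+(v{\cdot}\nabla)z$ convective derivative\\
$\G=\{F\in\Rd;\ \det F>0\}$ & $\Rd_{\rm dev}$ trace-free matrices, $\Sy$ the symmetric ones among them\\
\hline
\end{tabular}
\end{center}

\section{Hypoplasticity of simple materials}\label{model}

Let $\Omega\subset\R^d$ have boundary $\Gamma$ with unit outer normal $\mathbf n$,
and let $I=[0,T]$ and $Q=I\times\Omega$. The system of \cite{Rou} without the terms
\eqref{grad} is
\begin{subequations}\label{sys}
\begin{align}
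&\dv\big(\T(F)+\xi'(e(v))\big)+\varrho g=0,\qquad
\varrho=r\,\sigma(F),\qquad \dot r=0,\\
&\dot F=(\nabla v)F-FL,\label{sysF}\\
&\partial\zeta(L)\ni\M(F),\label{sysL}
\end{align}
\end{subequations}
where
\[
\T(F)=\varphi'(F)F^\top+\varphi(F)\I,\qquad \M(F)=\dev\big(F^\top\varphi'(F)\big).
\]
The plastic flow is isochoric. Accordingly, $\zeta$ is defined on $\Rd_{\rm dev}$,
and its subdifferential and its conjugate $\zeta^*$ are taken in this space.
The boundary and initial conditions are
\begin{equation}\label{bc}
v{\cdot}\mathbf n=0,\quad
\big[(\T(F){+}\xi'(e(v)))\mathbf n+\kappa v-f\big]_{\rm tan}=0\ \text{ on }\Gamma,
\qquad F(0)=F_0,\quad r(0)=\varrho_0.
\end{equation}
If the referential density is instead regarded as a given bounded function of
$x$, the existence proof below only becomes shorter.

For $A\in\Rd$ and $L\in\Rd_{\rm dev}$, differentiation gives
\begin{equation}\label{id0}
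\sigma'(F){:}(AF-FL)=-\sigma\tr A,\qquad
\sigma W'(F){:}(AF-FL)=\T{:}A-\M{:}L.
\end{equation}
Hence every function of the form $b=\sigma\beta(W)$ satisfies
\begin{equation}\label{id}
b'(F){:}(AF-FL)+b\tr A=\beta'(W)\,(\T{:}A-\M{:}L).
\end{equation}
The choice $\beta=1$ expresses conservation of mass. The choice $\beta(W)=W$,
together with the momentum equation tested by $v$, yields formally the
energy balance
\begin{multline}\label{energy}
\int_\Omega\varphi(F(t))+\int_0^t\!\!\int_\Omega\Big(\xi'(e(v)){:}e(v)+\M(F){:}L\Big)
+\int_0^t\!\!\int_\Gamma\kappa|v|^2\\
=\int_\Omega\varphi(F_0)+\int_0^t\!\!\int_\Omega\varrho g{\cdot}v+\int_0^t\!\!\int_\Gamma f{\cdot}v.
\end{multline}

If $\varphi$ is frame indifferent, then $\T$ is symmetric. Since
$\M=F^\top(\dev\T)F^{-\top}$, we obtain a variant of an inequality of Ball
\cite{Ball}:
\begin{equation}\label{ball}
|\dev\T|^2=\tr(\M^2)=|\sym\M|^2-|\M-\sym\M|^2\le|\sym\M|^2.
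\end{equation}
So, if $\zeta$ grows at most quadratically, the plastic dissipation bounds
$\dev\T$ in $L^2(Q)$, whatever the growth of $\varphi$. The momentum equation then
bounds the pressure. This estimate is not available in the presence of
\eqref{grad}, and our approximation will be designed to preserve it.

\section{Transport and oscillations -- two lemmas}\label{tools}

From now on, $\Omega$ is a bounded smooth domain, $d\ge2$, and
$V=\{v\in H^1(\Omega;\R^d);\ v{\cdot}\mathbf n=0\}$. We fix a smooth nonincreasing
function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

Let $v\in L^2(0,\tau;V)$. We say that a bounded function $z$, possibly
vector-valued, \emph{has the convective derivative}
$\dot z\in L^1((0,\tau)\times\Omega)$ if
\begin{equation}\label{conv}
\int_\Omega z(t)\psi(t)-\int_\Omega z(0)\psi(0)
=\int_0^t\!\!\int_\Omega z\big(\partial_t\psi+\dv(\psi v)\big)+\dot z\,\psi
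\end{equation}
for all $t\in[0,\tau]$ and $\psi\in C^1([0,\tau]\times\overline\Omega)$.

\begin{lemma}[Chain rule, after \cite{DL}]\label{chain}
If $z$ has a convective derivative, then $z\in C([0,\tau];L^2(\Omega))$, and
$\Phi(z)$ has the convective derivative $\Phi'(z)\dot z$ for every $\Phi\in C^1$.
\end{lemma}

\begin{proof}
Constants have zero derivative, so let $\Phi(0)=0$. Extend $z$ and $\dot z$ by
zero, and $v$ to $L^2(0,\tau;H^1(\R^d))$. By the commutator lemma
\cite[Lemma~II.1]{DL}, the spatial mollifications $z_\epsilon$ satisfy
$\partial_tz_\epsilon+(v{\cdot}\nabla)z_\epsilon\to\dot z$ in
$L^1((0,\tau)\times\R^d)$. Multiply by $\Phi'(z_\epsilon)\psi$ and integrate.
As $z_\epsilon(t)\to z(t)$ in $L^2$ for every $t$, we get \eqref{conv} for
$\Phi(z)$. In particular, $\|z(t)\|_{L^2}$ is continuous, while $z$ is weakly
continuous by \eqref{conv}.
\end{proof}

We use the standard facts on Young measures, cf.\ \cite{BallY}. A tight sequence
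$z_n$ has a subsequence generating a family of probability measures, whose
averages we denote by $\av{\cdot}$. For a Carath\'eodory integrand $\Phi$, one has
$\Phi(z_n)\wto\av\Phi$ in $L^1$ if $\Phi(z_n)$ is equi-integrable, and
$\int\av\Phi\le\liminf\int\Phi(z_n)$ if $\Phi\ge0$. The measures are Dirac masses
exactly when $z_n$ converges in measure. We write
$\Cov(X,Y)=\av{(X-\av X){:}(Y-\av Y)}$ and $\Var X=\Cov(X,X)$.

\begin{lemma}[Oscillations of equilibria]\label{osc}
Let $\xi'$ be Lipschitz and strongly monotone, and let $\T$ be continuous on $\G$.
Let $u_n$ be bounded in $H^1(\Omega;\R^d)$ and $S_n$ in $L^2(\Omega;\Rd)$, with
$\dv(\xi'(e(u_n))+S_n)$ relatively compact in $H^{-1}(\Omega)$. Suppose that
$(F_n,\nabla u_n)$ generates a Young measure in the variables
$(F,A)\in\G\times\Rd$, and that $S_n-\T(F_n)\to0$ in measure. Then, a.e.\ in $\Omega$,
\begin{equation}\label{key0}
\Cov(h,A)\le C_0\Var(h-\T)-\theta\Var\T+C_0\theta\Var(\dev\T)
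\end{equation}
for all square-integrable matrix functions $h=h(F)$ and all $\theta\in[0,\theta_0]$.
The constants $C_0,\theta_0>0$ depend only on $\xi$ and $d$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Let $u_n\wto u$, $\Sigma_n=\xi'(e(u_n))+S_n$, and
$\psi\in C_c^\infty(\Omega)$. By the assumed compactness and Rellich's theorem,
\begin{equation}\label{divcurl}
\int_\Omega\psi\,\Sigma_n{:}\nabla w_n\to0\qquad\text{whenever }w_n\wto0\text{ in }H^1.
\end{equation}
The decomposition lemma \cite[Lemma~1.2]{FMP} provides $w_n\wto0$ in $H^1$ with
$|\nabla w_n|^2$ equi-integrable and $\nabla w_n=\nabla(u_n-u)$ outside sets of
measure tending to zero. Then $\Sigma_n{:}\nabla w_n$ is equi-integrable, and
\eqref{divcurl} gives $\Cov(\xi'(\sym A)+\T,A)=0$ a.e. Korn's inequality
$\|\nabla(\psi w_n)\|_{L^2}^2\le2\|e(\psi w_n)\|_{L^2}^2$ gives
$\Var A\le2\Var(\sym A)$ a.e. By strong monotonicity, for some $c>0$,
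\begin{equation}\label{cov1}
\Cov(\T,A)\le-c\Var A.
\end{equation}

Now put $\pi=\tr\T/d$ and $Y=\xi'(\sym A)+\dev\T$. For $b\in C_c(\G)$, let
$q_n=\psi\,(b(F_n)-\av b)$ and $w_n=\nabla\Delta^{-1}q_n$ on $\R^d$. The $q_n$ tend
to zero weakly* in $L^\infty$, so $w_n\wto0$ in $W^{1,4}(\Omega)$ by the
Calder\'on--Zygmund inequality. Moreover, $\dv w_n=q_n$ and
$\|\nabla w_n\|_{L^2(\R^d)}=\|q_n\|_{L^2}$. Adjoin to the Young measure a variable
$Z$ for $\nabla w_n$. Then $\av Z=0$ and $\int\av{|Z|^2}\le\int\psi^2\Var b$, and
\eqref{divcurl} gives
\[
\int_\Omega\psi^2\Cov(\pi,b)=-\int_\Omega\psi\Cov(Y,Z)
\le\Big(\int_\Omega\psi^2\Var Y\Big)^{1/2}\Big(\int_\Omega\psi^2\Var b\Big)^{1/2}.
\]
Since $\int\av{\pi^2}<\infty$, we may let $b$ run through truncations of $\pi$.
This shows $\Var\pi\le\Var Y$ a.e., whence
\begin{equation}\label{cov2}
\Var\T\le C\big(\Var(\dev\T)+\Var A\big).
\end{equation}
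By \eqref{cov1}, $\Cov(h,A)\le\frac1{2c}\Var(h-\T)-\frac c2\Var A$. Together with
\eqref{cov2}, this gives \eqref{key0}.
\end{proof}

\section{Analysis -- weak solutions of (\ref{sys})}\label{anal}

Define the viscous operator $\A:V\to V^*$ by
\[
\A(v)[w]=\int_\Omega\xi'(e(v)){:}e(w)+\int_\Gamma\kappa\,v{\cdot}w.
\]
Since $F$ need not be integrable, \eqref{sysF} is understood in the renormalized
sense; see Remark~\ref{distr} for the ordinary weak form.

\begin{definition}[Weak solutions]\label{def}
Let $v\in L^2(I;V)$, $F:Q\to\G$, $L\in L^1(Q;\Rd_{\rm dev})$ and $r\in L^\infty(Q)$
satisfy
\[
\sup_{t\in I}\int_\Omega\varphi(F(t))<\infty,\qquad \T(F)\in L^2(Q;\Rd),\qquad
\M(F){:}L\in L^1(Q).
\]
They form a weak solution of \eqref{sys}--\eqref{bc} if $F(0)=F_0$,
$r(0)=\varrho_0$, $\dot r=0$ in the sense of \eqref{conv}, the inclusion
\eqref{sysL} holds a.e.\ in $Q$,
\begin{equation}\label{mom}
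\A(v)[w]+\int_\Omega\T(F){:}\nabla w=\int_\Omega r\sigma(F)\,g{\cdot}w+\int_\Gamma f{\cdot}w
\qquad\text{for a.a.\ $t$ and all }w\in V,
\end{equation}
and $b(F)$ has the convective derivative $b'(F){:}((\nabla v)F-FL)$ for every
$b\in C^1_c(\G)$.
\end{definition}

We qualify the data as follows, with some $\epsilon>0$ and $d<s<\infty$:
\begin{subequations}\label{ass}
\begin{align}
&\varphi\in C^{1,1}_{\rm loc}(\G)\text{ is frame indifferent},\quad
\varphi(F)\ge\epsilon(\det F)^{-2},\quad \lim_{|F|\to\infty}\varphi(F)=\infty,\label{assphi}\\
&\xi\in C^1(\Rd_{\rm sym}),\quad \xi'\text{ is Lipschitz and strongly monotone},\quad\xi'(0)=0,\\
&\zeta:\Rd_{\rm dev}\to[0,\infty]\text{ is convex and l.s.c.},\quad\zeta(0)=0,\quad
\zeta(L)\ge\epsilon|L|-1/\epsilon,\label{asszeta}\\
&\kappa\in L^\infty(\Gamma),\quad\kappa\ge\epsilon,\quad
g\in L^2(I;L^s(\Omega;\R^d)),\quad f\in L^2(I{\times}\Gamma;\R^d),\\
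&F_0:\Omega\to\G\text{ is measurable},\quad\varphi(F_0)\in L^1(\Omega),\quad
0\le\varrho_0\in L^\infty(\Omega).
\end{align}
\end{subequations}
We also need \emph{one} of the growth conditions
\begin{itemize}
\item[(G1)] $\zeta(L)\le C(1+|L|^2)$ for all $L\in\Sy$;
\item[(G2)] $|\dev\T(F)|^2\le C(1+\varphi(F))$ for all $F\in\G$;
\end{itemize}
and \emph{one} of the following conditions on the flow rule:
\begin{itemize}
\item[(R1)] $\zeta^*\in C^{1,1}_{\rm loc}(\Rd_{\rm dev})$;
\item[(R2)] $\zeta(L^\top)=\zeta(L)$, $\ \zeta^*(\M(F_0))<\infty$ a.e., and
$\varphi\in C^3(\G)$ is isotropic (that is, $\varphi(FO)=\varphi(F)$ for
$O\in{\rm SO}(d)$) with
\[
\frac{{\rm d}^2}{{\rm d}\lambda^2}\varphi(F{\rm e}^{\lambda L})\Big|_{\lambda=0}>0
\qquad\text{for all }F\in\G,\ 0\ne L\in\Sy.
\]
\end{itemize}
Thus (G1) with (R1) places no further restriction on $\varphi$. The inequality in
(R2) is an isochoric condition of Hill's type \cite{Hill}; the volumetric response
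may still be nonmonotone.

\begin{theorem}[Existence of weak solutions without gradient terms]\label{main}
Assume \eqref{ass}, one of {\rm(G1), (G2)}, and one of {\rm(R1), (R2)}. Then:
\begin{itemize}
\item[\rm(i)] The problem \eqref{sys}--\eqref{bc} has a weak solution on $I$.
\item[\rm(ii)] Every weak solution satisfies the energy equality \eqref{energy} for
all $t\in I$, and $\varrho=r/\det F$ solves $\partial_t\varrho+\dv(\varrho v)=0$ weakly.
\item[\rm(iii)] For every weak solution and every measurable
$P_0:\Omega\to{\rm SL}(d)$, there is a unique plastic distortion
$P:Q\to{\rm SL}(d)$ with $P(0)=P_0$ such that $b(P)$ has the convective derivative
$b'(P){:}LP$ for every $b\in C^1_c(\G)$.
\end{itemize}
\end{theorem}

We make two normalizations. Adding a constant to $\varphi$ does not affect
\eqref{mom}, so let $\varphi\ge1$. Under (R2), $\M$ is symmetric and
$\zeta(\sym L)\le\zeta(L)$. We may therefore redefine $\zeta=+\infty$ outside
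$\Sy$: solutions of the new inclusion \eqref{sysL} solve the old one.

The sublevel sets of $\varphi$ are compact in $\G$. So are those of $W$, because
$W\ge(\epsilon\varphi)^{1/2}$. Put $\zeta_n=\zeta+|\cdot|^2/(2n)$, so that
$\zeta_n^*\in C^{1,1}$ and $0\le\zeta_1^*\le\zeta_n^*\le\zeta^*$. By Fenchel's
equality and \eqref{asszeta},
\begin{equation}\label{fenchel}
|L|\le C(1+\M{:}L)\quad\text{and}\quad\zeta_1^*(\M)\le\M{:}L
\qquad\text{if }\M\in\partial\zeta(L)\text{ or }\M\in\partial\zeta_n(L).
\end{equation}

\begin{lemma}[Structure of the constitutive laws]\label{struct}
Under the assumptions of Theorem~\ref{main},
\begin{equation}\label{control}
|\dev\T|^2\le C\big(\varphi+\zeta_1^*(\M)\big)\quad\text{on }\G.
\end{equation}
Moreover, there are scalar products $(\cdot,\cdot)_F$ on $\Rd$, of class $C^1$ in
$F\in\G$, such that
\begin{equation}\label{mono}
(FL,F-G)_F+(GL',G-F)_G\ge-C_K(1+|L|+|L'|)\,|F-G|^2
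\end{equation}
whenever $F,G$ lie in a compact set $K\subset\G$, $\M(F)\in\partial\zeta(L)$, and
$\M(G)\in\partial\zeta(L')$.
\end{lemma}

\begin{proof}
Under (G2), \eqref{control} is immediate. Under (G1), we have
$\zeta_1^*(\M)\ge c|\sym\M|^2-C$, and we use \eqref{ball}.

Under (R1), $F\mapsto F(\zeta^*)'(\M(F))$ is Lipschitz on $K$, so the Euclidean
product satisfies \eqref{mono}. Under (R2), define $\Ce=\Ce(F):\Sy\to\Sy$ by
$\Ce L=\M'(F)[FL]$. For $L,L'\in\Sy$ we have
\[
L{:}\Ce L'-L'{:}\Ce L=\varphi'(F){:}F(L'L-LL')=0,
\]
since the commutator is skew and $\varphi$ is isotropic. Also, $L{:}\Ce L$ is the
second derivative in (R2). Thus $\Ce$ is symmetric and positive definite. With
$\Pi X=\Ce^{-1}\M'(F)[X]$, put
\[
(X,Y)_F=\Pi X{:}\Ce\,\Pi Y+(X-F\Pi X){:}(Y-F\Pi Y).
\]
For $L\in\Sy$ we have $\Pi(FL)=L$, and hence
\[
(FL,F-G)_F=L{:}\M'(F)[F-G]\ge L{:}\big(\M(F)-\M(G)\big)-C_K|L||F-G|^2.
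\]
Add the same inequality with the roles exchanged, and use the monotonicity of
$\partial\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The proof has nine steps. Subsequences are not relabeled.

\step{Step 1: approximate solutions}
Take $f_n\in C(I;L^2(\Gamma))$ and $g_n\in C(I;L^s(\Omega))$ converging to $f$ and
$g$ in the spaces of \eqref{ass}. For $n\ge W(\I)$, define on $\G$
\[
\chi_n=\chi(W/n),\qquad\Lambda_n=\chi_n\,(\zeta_n^*)'(\M),\qquad
\T_n=\chi_n\varphi'F^\top+\varphi\I,
\]
and put $K_n=\{W\le2n\}$. Let $F_{0,n}=F_0$ where $W(F_0)\le n$, and
$F_{0,n}=\I$ elsewhere. Consider the residual $\mathcal E_n(t,v,F,r)\in V^*$ given by
\[
\mathcal E_n[w]=\A(v)[w]+\int_\Omega\T_n(F){:}\nabla w
-\int_\Omega r\sigma(F)g_n(t){\cdot}w-\int_\Gamma f_n(t){\cdot}w.
\]
An \emph{approximate solution} on $[0,\tau]$ consists of $v\in L^2(0,\tau;V)$ and of
$(F,r)$ with values in $K_n\times[0,\|\varrho_0\|_{L^\infty}]$, starting from
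$(F_{0,n},\varrho_0)$, such that
\begin{equation}\label{approx}
\dot F=\chi_n(F)(\nabla v)F-F\Lambda_n(F),\qquad\dot r=0,\qquad
\|\mathcal E_n(t,v,F,r)\|_{V^*}\le1/n\ \text{ for a.a.\ }t.
\end{equation}
We construct one on $I$ as in the theory of differential equations in Banach
spaces, cf.\ \cite{Mar}.

First, an approximate solution on $[0,\tau]$ with $\tau<T$ can be continued. By
Korn's inequality, $\A$ is Lipschitz and strongly monotone, hence a homeomorphism
of $V$ onto $V^*$. As $V\cap C^2(\overline\Omega;\R^d)$ is dense in $V$, it
contains some $u$ with $\|\mathcal E_n(\tau,u,F(\tau),r(\tau))\|_{V^*}\le1/(2n)$.
For $t>\tau$, put $v=u$ and solve the first two equations in \eqref{approx} along
the flow of $u$. The vector field for $F$ is Lipschitz and supported in $K_n$, so
$F$ stays in $K_n$. The pair $(F,r)$ is bounded and continuous in $L^2$, so the
residual stays below $1/n$ for some time.

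Second, an increasing union of approximate solutions on $[0,\tau_j]$, with
$\tau_j\uparrow\tau$, is an approximate solution on $[0,\tau]$. Indeed, the residual
bound gives $\|v(t)\|_V\le C_n$, so $\dot F$ is integrable up to $\tau$. Define
$(F,r)(\tau)$ as the weak limit provided by \eqref{conv}. By Lemma~\ref{chain} this
limit is strong, so its values lie in the required closed set.

Now start from $\tau_0=0$. Given a solution on $[0,\tau_j]$, let $\bar\tau_j$ be the
supremum of the end times of its continuations, and choose a continuation with
$\tau_{j+1}\ge(\tau_j+\bar\tau_j)/2$. If the union ended before $T$, it could be
continued, and then $\tau_{j+1}-\tau_j$ would not tend to zero. We thus obtain
$(v_n,F_n,r_n)$ on $I$. Put
\[
L_n=\Lambda_n(F_n),\qquad\delta_n=\M(F_n){:}L_n\ge0,\qquad S_n=\T_n(F_n),\qquad
\varrho_n=r_n\sigma(F_n).
\]

\step{Step 2: a priori estimates}
Lemma~\ref{chain} gives
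$\frac{\rm d}{{\rm d}t}\int_\Omega\varphi(F_n)=\int_\Omega(S_n{:}\nabla v_n-\delta_n)$,
that is,
\begin{equation}\label{energyn}
\frac{\rm d}{{\rm d}t}\int_\Omega\varphi(F_n)+\int_\Omega\delta_n+\A(v_n)[v_n]
=\int_\Omega\varrho_ng_n{\cdot}v_n+\int_\Gamma f_n{\cdot}v_n+\mathcal E_n[v_n].
\end{equation}
By \eqref{assphi}, the gravity term is at most
$C(\int_\Omega\varphi(F_n))^{1/2}\|g_n\|_{L^s}\|v_n\|_V$. Gronwall's inequality and
\eqref{fenchel} yield
\begin{equation}\label{est}
\sup_{t\in I}\int_\Omega\varphi(F_n(t))+\|v_n\|_{L^2(I;V)}+\|\delta_n\|_{L^1(Q)}
+\|L_n\|_{L^1(Q)}\le C.
\end{equation}
By \eqref{fenchel} and \eqref{control}, $|\dev S_n|^2\le C(\varphi(F_n)+\delta_n)$, so
$\dev S_n$ is bounded in $L^2(Q)$.

Let $\pi_n=\tr S_n/d$, with spatial mean $\bar\pi_n(t)$. Bogovski\u\i's theorem
\cite[Thm.~III.3.1]{Gal} gives $w\in H^1_0$ with $\dv w=\pi_n-\bar\pi_n$ and
$\|w\|_{H^1}\le C\|\pi_n-\bar\pi_n\|_{L^2}$. Testing the residual by $w$ bounds
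$\pi_n-\bar\pi_n$ in $L^2(Q)$. By \eqref{est}, at each time $F_n$ lies in a fixed
compact set on at least half of $\Omega$, and there $|\pi_n|\le C$. Hence
$|\bar\pi_n|\le C(1+\|\pi_n-\bar\pi_n\|_{L^2(\Omega)})$, and
\begin{equation}\label{estS}
\|S_n\|_{L^2(Q)}\le C.
\end{equation}

\step{Step 3: the plastic rates do not concentrate at moderate strains}
Fix $N_0$ and let $B_n=\{W(F_n)\le N_0\}\subset Q$. We claim that $1_{B_n}L_n$ is
equi-integrable. Under (R1) it is even bounded, since
$|(\zeta_n^*)'|\le|(\zeta^*)'|$.

Assume (R2). Let $Y_n=\zeta_n^*(\M(F_n))$, $N\ge N_0$, $n\ge2N$, and $j\ge1$. Where
$W(F_n)\le2N$, we have $0\le Y_n\le\delta_n$ and
\[
\dot Y_n=L_n{:}\M'(F_n)[(\nabla v_n)F_n]-L_n{:}\Ce L_n
\le-\tfrac12L_n{:}\Ce L_n+C_N|\nabla v_n|^2.
\]
With $\gamma(y)=y/(1+y)$, apply the chain rule and \eqref{id0} to
\[
b=\sigma\,\chi(W/N)\,\gamma(W)\,\gamma(\zeta_n^*(\M)/j).
\]
Integrating over $Q$ and dropping the nonnegative value at $t=T$, we get
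\[
\int_Q\chi\Big(\frac WN\Big)\Big[\gamma'(W)\gamma\Big(\frac{Y_n}j\Big)\delta_n
+\frac{\sigma\gamma(W)}{2j}\gamma'\Big(\frac{Y_n}j\Big)L_n{:}\Ce L_n\Big]
\le\int_\Omega b(F_{0,n})+\frac CN+\frac{C_N}{\sqrt j}.
\]
Here $C/N$ bounds the term containing $\chi'$, by \eqref{est} and \eqref{estS}.
The last term bounds those containing $\gamma(Y_n/j)\,\T{:}\nabla v_n$ and
$|\nabla v_n|^2/j$; note that $\gamma(Y_n/j)^2\le\delta_n/j$. Further,
\[
\limsup_n\int_\Omega b(F_{0,n})\le\int_\Omega\sigma(F_0)\,\gamma\big(\zeta^*(\M(F_0))/j\big)\to0
\qquad\text{as }j\to\infty.
\]
Also, $|B_n\cap\{Y_n\ge j\}|\le C/j$. Letting $n$, then $j$, then $N$ tend to
infinity gives the first of the relations
\[
\lim_{j\to\infty}\limsup_n\int_{B_n\cap\{Y_n\ge j\}}(1+\delta_n)=0,\qquad
\limsup_n\int_{B_n\cap\{Y_n<j\}}|L_n|^2<\infty.
\]
The second holds for each fixed $j$. Since $|L_n|\le C(1+\delta_n)$, the claim follows.

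\step{Step 4: the limit measures}
Let $v_n\wto v$ in $L^2(I;V)$, and let $(F_n,\nabla v_n,L_n)$ generate a Young
measure on $Q$ in the variables $(F,A,L)$; tightness follows from \eqref{est}.
Denote its $F$-marginal by $m_{t,x}$, and the conditional means of $A$ and $L$
given $F$ by $a(t,x,F)$ and $\ell(t,x,F)$. From now on, $\av\cdot$, $\Var$ and
$\Cov$ refer to $m_{t,x}$. In particular, $\av a=\nabla v$.

Where $W(F_n)\le n$, we have $\M(F_n)-L_n/n\in\partial\zeta(L_n)$. The graph of
$\partial\zeta$ is closed and the sets $\partial\zeta^*(\M)$ are closed and convex.
Therefore, with $\delta=\M{:}\ell\ge0$,
\begin{equation}\label{limest}
\M(F)\in\partial\zeta(\ell)\ \text{ a.e.},\qquad
\int_Q\av{|a|^2+|\T|^2+|\ell|}\le C,\qquad
\int_Q\av\delta\le\liminf_n\int_Q\delta_n.
\end{equation}

Let $b\in C_c^1(\G)$. For large $n$, the function $b(F_n)$ has the convective
derivative $b'(F_n){:}((\nabla v_n)F_n-F_nL_n)$ with respect to $v_n$. This is
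equi-integrable by Step~3. By \eqref{conv}, the $b(F_n)$ are equicontinuous in time
for the weak topology of $L^2(\Omega)$. The Arzel\`a--Ascoli theorem and a diagonal
argument thus allow us to define $m_{t,\cdot}$ for \emph{every} $t$ as the Young
measure of $F_n(t)$, with
\[
b(F_n)\to\av b\ \text{ in }C(I;H^1(\Omega)^*),\qquad
\sup_t\int_\Omega\av\varphi\le C.
\]
At $t=0$ it is the Dirac mass at $F_0(x)$. The first convergence implies
$b(F_n)v_n\wto\av bv$. Passing to the limit in \eqref{conv}, we find that $\av b$
has, with respect to $v$, the convective derivative
\begin{equation}\label{kin}
\av b^{\textstyle\cdot}=\big\langle b'(F){:}(aF-F\ell)+b\,\tr(a-\nabla v)\big\rangle.
\end{equation}
For compactly supported $b=\sigma\beta(W)$, the identity \eqref{id} turns this into
\begin{equation}\label{kinW}
\av b^{\textstyle\cdot}+\av b\dv v=\big\langle\beta'(W)(\T{:}a-\delta)\big\rangle.
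\end{equation}
Taking $\beta=\chi(\cdot/R)$ and letting $R\to\infty$ gives
\begin{equation}\label{mass}
\int_\Omega\av\sigma(t)=\int_\Omega\sigma(F_0)\qquad\text{for all }t\in I.
\end{equation}

\step{Step 5: the covariance inequality in space and time}
We claim that, a.e.\ in $Q$, for all $h\in L^2(m_{t,x};\Rd)$ and
$\theta\in[0,\theta_0]$,
\begin{equation}\label{key}
\Cov(h,a)\le C_0\Var(h-\T)-\theta\Var\T+C_0\theta\Var(\dev\T).
\end{equation}
This needs an argument because $v_n$ may oscillate in time. It suffices to treat
$\theta\in\{0,\theta_0\}$ and $h$ in a countable, uniformly dense subset of
$C_c(\G;\Rd)$. Let $H\in L^1(Q)$ be the right-hand side of \eqref{key}, let
$0\le\psi\in C_c(Q)$, and put
\[
X_n(t)=\int_\Omega\psi\,(h(F_n)-\av h){:}\nabla v_n,\qquad
E_n(t)=\|v_n(t)\|_V^2+\|S_n(t)\|_{L^2}^2+\|g_n(t)\|_{L^s}^2.
\]
Then $\int_IE_n\le C$, $|X_n|\le CE_n^{1/2}$, and $\int_IX_n\to\int_Q\psi\Cov(h,a)$.
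For every $\eta>0$ and a.a.\ $t$,
\[
\limsup_n\big(X_n(t)-\eta E_n(t)\big)\le\int_\Omega\psi H(t).
\]
Indeed, unless this upper limit is $-\infty$, it is realized along a subsequence
with $E_n(t)$ bounded. Along it, $\varrho_ng_n(t)$ is bounded in $L^{2s/(s+2)}$,
which embeds compactly into $H^{-1}$. By \eqref{approx}, Lemma~\ref{osc} applies to
a further subsequence of $(F_n(t),v_n(t))$, and the $F$-marginal of its Young
measure is $m_{t,\cdot}$. Since $X_n-\eta E_n\le C_\eta$, Fatou's lemma now gives
$\int_Q\psi\Cov(h,a)\le\int_Q\psi H+C\eta$. This proves \eqref{key}.

\step{Step 6: the defect and its growth}
Fix $R>0$; in this step constants may depend on $R$. Take a smooth convex $\beta$
with $\beta=0$ on $[0,3R]$ and $\beta'=1$ on $[4R,\infty)$. Define
\[
k_0(F,G)=(F{-}G,F{-}G)_F+(F{-}G,F{-}G)_G.
\]
Let $\M(F)\in\partial\zeta(L)$ and $\M(G)\in\partial\zeta(L')$, and write
$\delta_F=\M(F){:}L$ and $\delta_G=\M(G){:}L'$ for the two dissipation rates. Denote
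the derivative along the plastic flow by
$\mathcal Lk=-\partial_Fk{:}FL-\partial_Gk{:}GL'$. For $F,G\in\{W\le8R\}$,
\eqref{mono} and \eqref{fenchel} give
\begin{align*}
\mathcal Lk_0&\le-4(FL,F{-}G)_F-4(GL',G{-}F)_G+C(|L|+|L'|)|F-G|^2\\
&\le C_1(1+\delta_F+\delta_G)\,k_0.
\end{align*}
Now put
\[
\lambda=C_1\max_{W\le8R}\sigma,\qquad w={\rm e}^{\lambda W}\chi\Big(\frac W{4R}\Big),\qquad
k(F,G)=w(F)\,w(G)\,k_0(F,G).
\]
By \eqref{id0}, $\mathcal LW(F)=-\delta_F/\sigma(F)$. So the derivative of the
exponential weights absorbs $C_1(\delta_F+\delta_G)k$. The derivative of the
cut-off is supported where $\beta'(W)=1$. Hence, for some $C_2\ge1$ and all
$F,G\in\G$,
\begin{equation}\label{plast}
\mathcal Lk\le C_1k+C_2\big(\beta'(W(F))\,\delta_F+\beta'(W(G))\,\delta_G\big).
\end{equation}
With $\rho(F,G)=\min(1,|F-G|)$, direct differentiation also gives
\begin{equation}\label{kest}
|\partial_Fk\,F^\top|+k\le C\rho,\qquad k\le C\rho^2,\qquad
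|\partial_Fk{:}AF+\partial_Gk{:}AG|\le C|A|\rho^2.
\end{equation}

The \emph{defect} is
\[
D=\frac{D_1}{4C_2}+D_2,\qquad D_1=\iint k\,{\rm d}m(F)\,{\rm d}m(G),\qquad
D_2=\av{\sigma\beta(W)}.
\]
We have $k\ge c\rho^2$ on $\{W\le4R\}^2$, and $\sigma\beta(W)\ge c\varphi\ge c$ on
$\{W\ge4R\}$. Consequently,
\begin{equation}\label{coer}
\iint\rho^2\,{\rm d}m\,{\rm d}m+\av{\varphi\,1_{W\ge4R}}\le CD.
\end{equation}
In particular, $m$ is a Dirac mass wherever $D=0$.

The symmetric kernel $k$ is a finite sum of products $b_1(F)b_2(G)$ with
$b_i\in C_c^1(\G)$. Lemma~\ref{chain} and \eqref{kin} therefore give
\[
\dot D_1=\Cov(h_1,a)+\iint\big(\partial_Fk{:}(\nabla v)F+\partial_Gk{:}(\nabla v)G
+\mathcal Lk\big)\,{\rm d}m\,{\rm d}m,
\]
where $L=\ell(F)$, $L'=\ell(G)$, and
$h_1(F)=2\int(\partial_Fk\,F^\top+k\,\I)\,{\rm d}m(G)$. By \eqref{kest} and
\eqref{coer}, $\av{|h_1|^2}\le CD$. The function $D_2$ is unbounded, so we only
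\emph{define}, in accordance with \eqref{kinW},
\[
\dot D_2:=\av{\beta'(W)(\T{:}a-\delta)}-D_2\dv v,\qquad
\dot D:=\frac{\dot D_1}{4C_2}+\dot D_2.
\]
Put $\T_\infty=\beta'(W)\T$, $\ \mathcal P=\av{\beta'(W)\delta}$, and
$h=\T_\infty+h_1/(4C_2)$. Then \eqref{plast}--\eqref{coer} imply
\begin{equation}\label{Ddot}
\dot D\le\Cov(h,a)+|\av{\T_\infty}|\,|\nabla v|-\tfrac12\mathcal P+C(1+|\nabla v|)D.
\end{equation}

Consider a point at which $m(W\le2R)\ge1/2$. The sets $\{W\le2R\}$ and
$\{W\ge3R\}$ have positive distance, so \eqref{coer} gives $m(W\ge3R)\le CD$. The
function $\T-\T_\infty$ is Lipschitz with compact support in $\G$, so
$\Var(\T-\T_\infty)\le CD$. Thus
\[
\Var(h-\T)\le CD.
\]
Next, \eqref{fenchel} and \eqref{control} give
\[
\Var(\dev\T)\le CD+2\av{|\dev\T_\infty|^2}\le CD+C\av{\beta'(W)(\varphi+\delta)}
\le C(D+\mathcal P).
\]
Inserting both bounds into \eqref{key} and fixing $\theta>0$ small, we obtain
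\begin{equation}\label{absorb}
\Cov(h,a)\le CD-\theta\Var\T+\tfrac12\mathcal P.
\end{equation}
Finally, $\T_\infty$ vanishes on a set of $m$-measure at least $1/2$. Hence
$\av{|\T_\infty|^2}\le2\Var\T_\infty\le4\Var\T+CD$, and
\[
|\av{\T_\infty}|\,|\nabla v|\le m(W\ge3R)^{1/2}\av{|\T_\infty|^2}^{1/2}|\nabla v|
\le\theta\Var\T+C(1+|\nabla v|^2)D.
\]
Together with \eqref{Ddot} and \eqref{absorb}, this proves
\begin{equation}\label{gronwall}
\dot D\le C_R\,(1+|\nabla v|^2)\,D\qquad\text{a.e.\ where }m(W\le2R)\ge1/2.
\end{equation}

\step{Step 7: the measures are Dirac masses}
Let $\omega(y)=1-\chi(2y)$ and
\[
\Theta=\omega\big(\av{\chi(W/R)}\big)\,\av{\sigma\chi(W/R)}.
\]
Then $0\le\Theta\le\av\sigma$, and \eqref{gronwall} applies wherever $\Theta>0$.
For $\eta>0$ and every $t\in I$,
\begin{equation}\label{weighted}
\Big[\int_\Omega\Theta\,\chi\Big(\frac D\eta\Big)\Big]_0^t
=\int_0^t\!\!\int_\Omega(\dot\Theta+\Theta\dv v)\,\chi\Big(\frac D\eta\Big)
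+\frac\Theta\eta\,\chi'\Big(\frac D\eta\Big)\dot D.
\end{equation}
To justify this, replace $\beta$ in $D_2$ by $\beta_N=\beta\,\chi(\cdot/N)$. The
identity then follows from Lemma~\ref{chain} and \eqref{kinW}. As $N\to\infty$,
$\beta_N'\to\beta'$ boundedly, and $\av{|\T||a|+\delta}\in L^1(Q)$. Moreover, the
truncated $D_2$ is at most $2\eta$ wherever the factor $\chi'$ does not vanish. So
dominated convergence applies.

Since $\chi'\le0$, \eqref{gronwall} bounds the last term of \eqref{weighted} from
below by
\[
-C_R\int_{\{\eta\le D\le2\eta\}}(1+|\nabla v|^2),
\]
which tends to zero with $\eta$. Also, $\chi(D/\eta)\to1_{\{D=0\}}$. On $\{D=0\}$
the measure $m$ is a Dirac mass, so $a=\nabla v$ there. With
$\tilde\chi=\chi\cdot(\omega\circ\chi)$, the formulas \eqref{kin} and \eqref{id}
then give
\[
\dot\Theta+\Theta\dv v=\frac1R\big\langle\tilde\chi'(W/R)\,(\T{:}a-\delta)\big\rangle
\qquad\text{a.e.\ on }\{D=0\}.
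\]
The $L^1$-norm of the right-hand side is at most $C/R$, with $C$ independent of $R$.
At $t=0$, we have $D=0$ and $\Theta=\sigma(F_0)$ wherever $W(F_0)\le R$. Let
$\Omega_t$ be the set of $x$ for which $m_{t,x}$ is a Dirac mass. In the limit
$\eta\to0$, \eqref{weighted} yields
\[
\int_{\Omega_t}\av\sigma(t)\ge\int_{\{W(F_0)\le R\}}\sigma(F_0)-\frac CR.
\]
Let $R\to\infty$ and compare with \eqref{mass}. Since $\av\sigma>0$ a.e., the set
$\Omega\setminus\Omega_t$ is null. Therefore there is $F:Q\to\G$ such that
\[
F_n(t)\to F(t)\ \text{ in measure for every }t\in I.
\]

\step{Step 8: limit passage and energy balance}
Put $L=\ell(\cdot,\cdot,F)$. By \eqref{limest} and \eqref{kin}, the triple $(v,F,L)$
has the integrability required in Definition~\ref{def}, and satisfies
\eqref{sysL} and the renormalized equation. For any such triple, use \eqref{id}
with $\beta(y)=y\chi(y/N)$ and let $N\to\infty$. This gives
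\begin{equation}\label{stored}
\int_\Omega\varphi(F(t))+\int_0^t\!\!\int_\Omega\M(F){:}L
=\int_\Omega\varphi(F_0)+\int_0^t\!\!\int_\Omega\T(F){:}\nabla v
\qquad(t\in I).
\end{equation}

By \eqref{estS}, $S_n\wto\T(F)$ in $L^2(Q)$. As in Step~4, $r_n\to r$ in
$C(I;H^1(\Omega)^*)$ and weakly* in $L^\infty(Q)$. Fix $s_0$ with
$2d/(d+2)<s_0<2s/(s+2)$. Since $\sigma(F_n)$ is bounded in $L^\infty(I;L^2)$, Step~7
gives $\sigma(F_n)g_n\to\sigma(F)g$ in $L^2(I;L^{s_0})$. Moreover, $r_nv_n\wto rv$ in
$L^2(I;L^{s_0'})$. Thus the loads converge weakly, and their work converges.

Let $\A(v_n)\wto\A_*$ in $L^2(I;V^*)$. Then \eqref{mom} holds with $\A_*$ in place
of $\A(v)$. Test it by $v$, use \eqref{stored} at $t=T$, and compare with the
integral of \eqref{energyn}. The initial energies converge. The final energy and
the plastic dissipation are lower semicontinuous, by Fatou's lemma and
\eqref{limest}. We obtain
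\[
\limsup_n\int_I\A(v_n)[v_n]\le\int_I\A_*[v].
\]
Strong monotonicity now gives $v_n\to v$ in $L^2(I;V)$. Hence $\A_*=\A(v)$, and the
equation $\dot r=0$ passes to the limit. This proves (i).

For any weak solution, \eqref{stored} and \eqref{mom} tested by $v$ give
\eqref{energy}. By Lemma~\ref{chain} and \eqref{id}, every $z$ with a convective
derivative satisfies
\begin{equation}\label{product}
(zb_R)^{\textstyle\cdot}+zb_R\dv v
=b_R\dot z+\frac zR\,\chi'\Big(\frac WR\Big)(\T{:}\nabla v-\M{:}L),
\qquad b_R=\sigma\chi\Big(\frac WR\Big).
\end{equation}
Taking $z=r$ and $R\to\infty$ gives the continuity equation. This proves (ii).

\step{Step 9: the plastic distortion}
For bounded $z\ge0$, integration of \eqref{product} gives
\begin{equation}\label{stab}
\int_\Omega b_R(F(t))\,z(t)\le\int_\Omega\sigma(F_0)\,z(0)
+\frac CR\|z\|_{L^\infty}+C_R\|\dot z\|_{L^1(Q)}.
\end{equation}
Note that $b_R$ increases to $\sigma>0$. Let $L^i=L\,1_{|L|\le i}$, and let
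$P_0^i$ equal $P_0$ where $|P_0|\le i$ and $\I$ elsewhere. The linear problem
$\dot P^i=L^iP^i$, $P^i(0)=P_0^i$, has a bounded solution. To see this, approximate
$v$ in $L^2(I;V)$ by smooth tangential fields, solve along characteristics, and
take a weak* limit. Applying \eqref{stab} to $(\det P^i-1)^2$, whose derivative is
zero, shows $\det P^i=1$. Next take
\[
z=1-\chi\Big(\frac{\log|P^i|}N\Big)\,\chi\Big(\frac{\log|P^j|}N\Big)\,
\chi\Big(\frac{|(P^i)^{-1}P^j-\I|^2}\eta\Big).
\]
The derivative of $(P^i)^{-1}P^j$ is $(P^i)^{-1}(L^j-L^i)P^j$, so
\[
|\dot z|\le C|L|/N+C_{N,\eta}|L^i-L^j|.
\]
In \eqref{stab}, let $i,j\to\infty$, then $N\to\infty$, and then $R\to\infty$. It
follows that, for every $t$, the sequence $P^i(t)$ is tight and Cauchy in measure.
Its limit $P$ satisfies the renormalized equation by dominated convergence.

For uniqueness, form the same $z$ from two solutions $P$ and $\tilde P$. It is a
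$C^1$ function of finitely many quantities $b(P)$ and $b(\tilde P)$ with
$b\in C^1_c(\G)$. So Lemma~\ref{chain} applies, $|\dot z|\le C|L|/N$, and
\eqref{stab} gives $P=\tilde P$.
\end{proof}

\begin{remark}[Examples]
(a) Conditions (G1) and (R1) hold for $\zeta(L)=c|L|^q$ with $1<q\le2$ and for
$\zeta(L)=c_1|L|+c_2|L|^2$, with positive constants. Then every $\varphi$
satisfying \eqref{assphi} is admissible.

(b) Let
\[
\varphi(F)=\frac{c_1|F|^2+c_2|{\rm Cof}\,F|^2+h(\det F)}{\det F},
\]
where $c_1>0$, $c_2\ge0$, and $h\in C^3(0,\infty)$ satisfies $h(J)\ge\epsilon/J$ and
$h(J)/J\to\infty$ as $J\to\infty$. The second derivative in (R2) equals
$4(c_1|FL|^2+c_2|({\rm Cof}\,F)L|^2)/\det F>0$. So $\zeta$ may be the support
function of any compact convex neighborhood of $0$ in $\Sy$, such as the von Mises
or Tresca set, provided $\M(F_0)$ lies in this set. The plastic rate is then an
integrable function, not merely a measure.

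(c) Let $\varphi(F)=c\,|\dev\log(F^\top F)|^2+h(\det F)$, where $c>0$,
$h\in C^{1,1}_{\rm loc}(0,\infty)$, $h(J)\ge\epsilon/J^2$, and $h(J)\to\infty$ as
$J\to\infty$. Then $\M=4c\dev\log(F^\top F)$, so (G2) holds by \eqref{ball}. The
indicator function of $\{0\}$ satisfies (R1). This choice of $\zeta$ gives $L=0$,
that is, the Eulerian Kelvin--Voigt model.
\end{remark}

\begin{remark}[The ordinary weak form]\label{distr}
If $|F|^2\le C\varphi(F)$ and $L\in L^2(Q)$, then \eqref{conv} holds with $z=F$ and
$\dot z=(\nabla v)F-FL$, as in \cite{Rou}. Indeed, take $b=\chi(W/N)F_{ij}$. The term
containing $\chi'$ is supported in $\{N\le W\le2N\}$ and is bounded by
$C|F|\varphi^{-1}(|\T||\nabla v|+\M{:}L)$. It therefore tends to zero in $L^1(Q)$.
\end{remark}

\begin{remark}[What remains open]\label{open}
Theorem~\ref{main} does not give uniqueness, and it does not include inertia. It
also does not give the Sobolev regularity of $F$ and $P$ that \cite{Rou} derives
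from \eqref{grad}. The natural final statement would be existence under \eqref{ass}
and admissibility of the initial stress alone, and we have not proved it. Without
(G1) or (G2), the stress need not be bounded in $L^2$. This case contains the
neo-Hookean Kelvin--Voigt solid, an analogue of the Oldroyd-B model, for which
large-data existence is also open, cf.\ \cite{BLW}. Without (R1) or (R2), the flow
rule at a single material point may have non-unique or discontinuous solutions,
and \eqref{mono} is not available.
\end{remark}

\end{document}
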